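\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bK}{\mathbb K}
\newcommand{\kk}{\Bbbk}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Eu}{\mathsf E}
\DeclareMathOperator{\Thom}{Th}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pd}{pd}

\begin{document}

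\title[Freeness and formality of Ganea decompositions]{Freeness and formality of Ganea decompositions of classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two spaces $F$ and $F'$ with an action of a compact connected Lie group $G$ determine, by the relative fiber-cofiber construction, a tower of spaces $X_m(F,F')$ converging to $BG$. Berest, Liu and Ramadoss asked for which pairs the cohomology rings of these spaces are free modules over $H^*(BG)$, and gave a sufficient condition. We answer this question completely, and we determine when the maps in the tower are injective on cohomology. Both results hold over any field, and over $\Z$ for spaces with torsion-free homology. We also show that, contrary to the original statement, the spaces $X_m(F,F')$ need not be rationally formal, and we find the correct criterion. If $F$ is a finite equivariantly formal complex and $F'$ is a sphere, then $X_m(F,F')$ is formal exactly when $m$ reaches a certain threshold. The threshold can take any value, and it is finite if and only if the homotopy quotient of the fixed set $F^S$ is formal for every subtorus $S$ on which the Euler class of $F'$ does not vanish.
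\end{abstract}

\maketitle

\section{Introduction}

Classifying spaces of Lie groups are a classical source of free modules over rings of invariants. Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$, and put $\ft=\pi_1(T)\otimes\Q$. By the theorems of Borel \cite{Bo53} and Chevalley \cite{Ch55}, the ring $H^*(BT;\Q)=\Q[\ft]$ is free of rank $|W|$ over $H^*(BG;\Q)=\Q[\ft]^W$. Between these two rings lie the algebras of \emph{quasi-invariants} of Chalykh and Veselov \cite{CV90},
\[
Q_k(W)=\{\,f\in\Q[\ft]\ |\ s_\alpha(f)\equiv f \bmod \alpha^{2k_\alpha}\ \text{for all roots }\alpha\,\},
\]
where $k$ is a $W$-invariant function from the roots to $\Z_+$. They inherit the freeness property.

\begin{thm}[\cite{FV02,EG02,BEG03}]\label{thm:qi}
Every $Q_k(W)$ is a free $\Q[\ft]^W$-module of rank $|W|$ and a Gorenstein algebra.
\end{thm}

For $G=\mathrm{SU}(2)$, Berest and Ramadoss \cite{BR23} obtained these algebras as cohomology rings by applying Ganea's fiber-cofiber construction \cite{Ga65} to the map $BT\to BG$; for higher rank, see \cite{BLR25}. This led Berest, Liu and Ramadoss \cite{BLR26} to study the relative form of the construction. For a $G$-space $Y$, write $Y_{hG}=EG\times_GY$. Given two $G$-spaces $F$ and $F'$, let
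\[
F_m=F*(F')^{*m},\qquad X_m=X_m(F,F')=(F_m)_{hG},\qquad Q_m=H^*(X_m),
\]
where $G$ acts diagonally on the join. The inclusions $F_m\subset F_{m+1}$ give the \emph{Ganea tower}
\begin{equation}\label{eq:tower}
X_0\to X_1\to\cdots\to X_m\xrightarrow{\ \pi_m\ }X_{m+1}\to\cdots\to BG,
\end{equation}
whose homotopy colimit is $BG$. Each $Q_m$ is an algebra over $R=H^*(BG)$. In this Introduction the coefficients are rational.

The question raised in \cite{BLR26} is to find the pairs $(F,F')$ for which the $Q_m$ are free over $R$, as in Theorem~\ref{thm:qi}. The main theorem of that paper answers it in part.

\begin{thm}[{\cite[Theorem 1.4]{BLR26}}]\label{thm:BLR}
Suppose that $H^*(F)$ is finite-dimensional and concentrated in even degrees, and that $F'$ is an odd-dimensional sphere on which $G$ acts transitively. Then every $Q_m$ is a free $R$-module of rank $\dim H^*(F)$, and every $\pi_m^*$ is injective. Moreover, the decomposition \eqref{eq:tower} is sharp: $\varprojlim Q_m=R$ and the higher limits vanish.
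\end{thm}

Our first result is the full answer. Recall that $Y$ is \emph{equivariantly formal} if $H^*_G(Y)\to H^*(Y)$ is onto. We write $\beta(Y)=\dim\widetilde H^*(Y)$ and call $Y$ a \emph{homology sphere} if $\beta(Y)=1$. The Borel fibration of a homology sphere has an Euler class in $R$. If $\beta(F)=0$ or $\beta(F')=0$, then $Q_m=R$ for all $m\ge1$, so we leave this case aside.

\begin{thm}\label{thm:A}
Let $F$ and $F'$ be nonempty $G$-CW complexes with $0<\beta(F),\beta(F')<\infty$, and fix $m\ge1$.
\begin{enumerate}
\item $Q_m$ is free over $R$ $($equivalently, Cohen-Macaulay of dimension $\rk G)$ if and only if one of the two spaces is equivariantly formal and the other is equivariantly formal or a homology sphere. Its rank is then $1+\beta(F)\beta(F')^m$.
\item $\pi_m^*$ is injective if and only if $R\to Q_0$ is injective and $F'$ is a homology sphere whose Euler class $\theta$ is a non-zero-divisor on $Q_0/R$.
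\item The conclusions of Theorem~\ref{thm:BLR} hold if and only if $F$ is equivariantly formal and $F'$ is a homology sphere with $\theta\neq0$. In that case $Q_m=R+\theta^mQ_0$.
\end{enumerate}
\end{thm}

In particular, each property holds at one level $m\ge1$ if and only if it holds at all of them. We prove a version over any principal ideal domain, with no restriction on the torsion of $G$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:all}).

Our second result concerns rational homotopy types. The full version of Theorem~\ref{thm:BLR}, namely \cite[Theorem 3.1]{BLR26}, also asserts that $X_m$ is a formal space for all $m>0$. This assertion is false in general. Its proof applies results of Lupton \cite{Lup98} and Lillywhite \cite{Li03} that require the fiber $F_m$ to be rationally elliptic, and a wedge of two or more simply connected spheres is not. The following theorem replaces it. By Theorem~\ref{thm:A}, it covers every tower in which all the $Q_m$, $m\ge0$, are free.

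\begin{thm}\label{thm:B}
Let $F$ and $F'$ be as in Theorem~\ref{thm:A}, with $F$ equivariantly formal. If $F'$ is equivariantly formal, then $X_m$ is formal for all $m\ge1$. If $F'$ is a homology sphere with Euler class $\theta\ne0$, then the following hold.
\begin{enumerate}
\item There is $\mu=\mu(F,F')\in\Z_+\cup\{\infty\}$ such that $X_m$ is formal if and only if $m\ge\mu$.
\item Let $F$ be a finite $G$-CW complex. Then $\mu<\infty$ if and only if $(F^S)_{h(T/S)}$ is formal for every subtorus $S\subseteq T$ with $\theta|_S\ne0$.
\item Let $F'$ be a finite $G$-CW complex. Then every element of $\Z_+\cup\{\infty\}$ equals $\mu(F,F')$ for some simply connected finite $G$-CW complex $F$ with cohomology in even degrees.
\end{enumerate}
\end{thm}

For finite $F'$, the localization theorem shows that $\theta|_S\neq0$ exactly when $S$ has no fixed point on $F'$. If $G$ has rank one, part (2) says that $X_m$ is formal for large $m$ if and only if $F^T$ is formal. Part (3) gives counterexamples to the assertion above for every pair $(G,F')$ allowed in Theorem~\ref{thm:BLR}. On the other hand, part (1) shows that the assertion is correct for the two main families in \cite{BLR26}, which come from flag manifolds and from classifying spaces for commutativity.

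Let us indicate what is borrowed. The kernel of $R\to H^*_G(Y)$ is the index of Fadell and Husseini \cite{FH88}, and its behavior under the join with a sphere is known (see \cite{BBM26} for a recent treatment). For finite complexes, part (1) of Theorem~\ref{thm:A} can also be derived from the classical comparison of the Betti numbers of $Y$ and $Y^T$. That argument is not available for infinite complexes or at torsion primes, and we use the multiplication on the cohomology of the pair $(BG,Y_{hG})$ instead. Under the hypotheses of Theorem~\ref{thm:BLR}, the formula $Q_m=R+\theta^mQ_0$ is due to \cite{BLR26}. The use of localization for rational models of torus actions goes back to Allday and Puppe (see \cite{AP93}).

Some questions remain. We do not study formality of towers that are not free. We classify the Cohen-Macaulay algebras $Q_m$ of dimension less than $\rk G$ only when $F'$ is a homology sphere (Corollary~\ref{cor:CM}). In characteristic $2$, our criterion for the injectivity of a single map $\pi_m^*$ requires $m\ge2$.

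\subsection*{Appendix}
The algebra behind Theorem~\ref{thm:B} is placed in an Appendix, which does not depend on the other sections. Sullivan \cite[Theorem 12.7]{Su77} characterized formality by the lifting of grading automorphisms. The infinitesimal form of this criterion, in terms of the Euler derivation, underlies the work of Kaledin \cite{Ka07}, Lunts \cite{Lun10}, Manetti \cite{Ma15} and Emprin \cite{Em24}. We prove a version with denominators: if $t$ times the Euler derivation lifts to a model $\cM$ with free cohomology over $R$, then the subalgebra $R+t\cM$ is formal (Theorem~\ref{thm:key}).

\subsection*{Organization of the paper}
Section~\ref{sec:thom} determines when the equivariant cohomology of a join is free. In Section~\ref{sec:tower}, we prove Theorem~\ref{thm:A} with general coefficients, and all of Theorem~\ref{thm:B} except part (3). That part is proved in Section~\ref{sec:eg}, among other examples. Section~\ref{sec:gen} treats other base spaces and equivariant $K$-theory. Appendix~\ref{sec:app} contains the formality criterion.

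\section{Relative Ganea construction and Thom modules}\label{sec:thom}

In this section, cohomology has coefficients in a principal ideal domain $\kk$, and $R=H^*(BG)$. Spaces are compactly generated, and $G$-spaces have the $G$-homotopy type of $G$-CW complexes. We call a $G$-space $Y$ \emph{$\kk$-finite} if it is nonempty and $H_*(Y;\kk)$ is free of finite rank. We let $\beta(Y)$ be the rank of $\widetilde H^*(Y)$. Homology spheres and equivariantly formal spaces are defined as before. Bases are always homogeneous.

\subsection{Thom modules}
Let $Y$ be $\kk$-finite, with cone $CY$. Put
\[
U(Y)=H^*(CY,Y)\cong\widetilde H^{*-1}(Y),\qquad \Thom(Y)=H^*_G(CY,Y).
\]
We call $\Thom(Y)$ the \emph{Thom module} of $Y$. Since $H^*_G(CY)=R$, there is a long exact sequence
\begin{equation}\label{eq:LES}
\cdots\to\Thom(Y)\xrightarrow{\ e\ }R\to H_G^*(Y)\xrightarrow{\ \delta\ }\Thom(Y)\xrightarrow{\ e\ }R\to\cdots
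\end{equation}
We write $J(Y)=\operatorname{im}e=\ker[R\to H_G^*(Y)]$.

\begin{defn}
The space $Y$ is \emph{admissible} if $\Thom(Y)\to U(Y)$ is onto. Equivalently, the Serre spectral sequence $E_2(Y)=R\otimes U(Y)\Rightarrow\Thom(Y)$ degenerates.
\end{defn}

For admissible $Y$, any lift of a basis of $U(Y)$ is an $R$-basis of $\Thom(Y)$, by the Leray--Hirsch theorem. A homology sphere is admissible, because its spectral sequence has one row. Its Thom module is free on a Thom class $\tau$, and its Euler class $\theta=e(\tau)$ has positive degree.

For two $\kk$-finite spaces, the pair $(C(Y*Z),Y*Z)$ is equivariantly homeomorphic to $(CY,Y)\times(CZ,Z)$. Hence
\begin{equation}\label{eq:U}
U(Y*Z)=U(Y)\otimes U(Z),
\end{equation}
and there is a cross product $\Thom(Y)\otimes_R\Thom(Z)\to\Thom(Y*Z)$. If $j:Y\to Y*Z$ is the inclusion, then by naturality
\begin{equation}\label{eq:cross}
e(y\times z)=e(y)\,e(z),\qquad j^*(y\times z)=y\,e(z).
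\end{equation}
Suppose that $Z$ is admissible. The Leray--Hirsch theorem, applied to the bundle with fiber $(CZ,Z)$ over the pair $((CY)_{hG},Y_{hG})$, then gives
\begin{equation}\label{eq:kunneth}
\Thom(Y)\otimes_R\Thom(Z)\cong\Thom(Y*Z),\qquad\text{and so}\qquad J(Y*Z)=J(Y)J(Z).
\end{equation}

\subsection{Equivariantly formal joins}

\begin{thm}\label{thm:join}
Let $Y_1,\dots,Y_l$ be $\kk$-finite $G$-spaces with all $\beta(Y_i)>0$. Then $H^*_G(Y_1*\cdots*Y_l)$ is free over $R$ if and only if each $Y_i$ is equivariantly formal or a homology sphere, and $J(Y_1)\cdots J(Y_l)=0$. Its rank is then $1+\prod_i\beta(Y_i)$.
\end{thm}

The proof rests on three statements about $\kk$-finite spaces. The first is standard.

\begin{lem}\label{lem:ef}
The following are equivalent: $(a)$ $H^*_G(Y)$ is free over $R$; $(b)$ $Y$ is equivariantly formal; $(c)$ $Y$ is admissible and $J(Y)=0$. If they hold, $H^*_G(Y)$ has a basis of $1+\beta(Y)$ elements, one of which is $1$.
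\end{lem}

\begin{proof}
Assume $(a)$. Cocycles representing a basis define a quasi-isomorphism from a free $C^*(BG)$-module to $C^*(Y_{hG})$. By the Eilenberg--Moore isomorphism $H^*(Y)\cong\Tor_{C^*(BG)}(\kk,C^*(Y_{hG}))$ of \cite{EM66}, they restrict to a basis of $H^*(Y)$. This gives $(b)$.

Assume $(b)$. The Leray--Hirsch theorem gives $(a)$ and the last assertion, so $J(Y)=0$. The composite $H_G^*(Y)\to H^*(Y)\to U(Y)$ is onto and factors through $\Thom(Y)$, so $(c)$ holds. Conversely, under $(c)$ the map $\delta$ in \eqref{eq:LES} is onto, and hence so is this composite. The kernel of $H^*(Y)\to U(Y)$ is spanned by $1$, and $(b)$ follows.
\end{proof}

\begin{prop}\label{prop:dich}
A space is admissible if and only if it is equivariantly formal or a homology sphere.
\end{prop}

\begin{proof}
We have seen that both kinds of spaces are admissible. Let $Y$ be admissible, and let $v_1,\dots,v_\beta$ be an $R$-basis of $\Thom(Y)$, where $\beta=\beta(Y)\ne1$. The cup product of two relative classes does not change if one of them is replaced by its image in absolute cohomology. Therefore
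\[
e(v_i)\,v_j=v_i\smile v_j=\pm\,e(v_j)\,v_i .
\]
For each $i$ we can take $j\ne i$, and linear independence gives $e(v_i)=0$. Thus $J(Y)=0$, and $Y$ is equivariantly formal by Lemma~\ref{lem:ef}.
\end{proof}

\begin{prop}\label{prop:cancel}
If $\beta(Y),\beta(Z)>0$, then $Y*Z$ is admissible if and only if $Y$ and $Z$ are.
\end{prop}

\begin{proof}
If $Y$ and $Z$ are admissible, so is $Y*Z$, by \eqref{eq:U}. For the converse, we use the pairing $E_r(Y)\otimes E_r(Z)\to E_r(Y*Z)$, which satisfies the Leibniz rule. (The three spectral sequences are direct summands of the multiplicative Serre spectral sequence for the $G$-space $(CY/Y)\times(CZ/Z)$.)

Suppose that $E(Y*Z)$ degenerates and one of the other two does not. Let $r\ge2$ be minimal such that $d_r\ne0$ in one of them, say in $E(Y)$. Then $E_r=E_2$ in all three. Since $d_r$ is $R$-linear, $d_ru\neq0$ for some $u\in U^q(Y)$. For a basis element $v$ of $U(Z)$, we have
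\[
0=d_r(u\times v)=d_ru\times v\,\pm\,u\times d_rv .
\]
The first term on the right is a nonzero element of $R\otimes U^{q-r+1}(Y)\otimes U(Z)$. The second lies in $R\otimes U^q(Y)\otimes U(Z)$. These are different direct summands of $E_2(Y*Z)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
Let $Y=Y_1*\cdots*Y_l$. By Lemma~\ref{lem:ef}, $H_G^*(Y)$ is free if and only if $Y$ is admissible and $J(Y)=0$. By Propositions~\ref{prop:dich} and~\ref{prop:cancel}, $Y$ is admissible if and only if each $Y_i$ is equivariantly formal or a homology sphere. In that case $J(Y)=\prod J(Y_i)$ by \eqref{eq:kunneth}. The rank is given by \eqref{eq:U}.
\end{proof}

\section{Ganea towers of Borel fibrations}\label{sec:tower}

Throughout this section, $F$ and $F'$ are $\kk$-finite $G$-spaces with $\beta(F),\beta(F')>0$. We call a $G$-space \emph{finite} if it has the $G$-homotopy type of a finite $G$-CW complex. This property is preserved by restriction to closed subgroups \cite{Il90}, and hence by products and joins.

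\subsection{Main results}

\begin{thm}\label{thm:main}
Let $\kk$ be a principal ideal domain, and let $m\ge1$.
\begin{enumerate}
\item $Q_m$ is free over $R$ if and only if each of $F,F'$ is equivariantly formal or a homology sphere, and $J(F)J(F')^m=0$. Its rank is then $1+\beta(F)\beta(F')^m$.
\item If $\kk$ has characteristic $2$, assume that $m\ge2$. Then $\pi_m^*$ is injective if and only if $F'$ is a homology sphere whose Euler class $\theta$ acts injectively on $\Thom(F)$ and satisfies $\theta^mJ(F)=0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:all}
The following are equivalent.
\begin{enumerate}
\item[$(a)$] For all $m\ge0$, $Q_m$ is free of rank $1+\beta(F)$ and $\pi_m^*$ is injective.
\item[$(b)$] $F$ is equivariantly formal, and $F'$ is a homology sphere whose Euler class $\theta$ is a non-zero-divisor in $R$.
\end{enumerate}
If they hold and $1,x_1,\dots,x_\beta$ is a basis of $Q_0$, then $Q_m=R+\theta^mQ_0$, with basis $1,\theta^mx_1,\dots,\theta^mx_\beta$. The decomposition \eqref{eq:tower} is sharp whether or not they hold.
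\end{cor}

For $\kk=\Q$, the ring $R$ is polynomial in $r=\rk G$ variables, and $Q_m$ is a finitely generated $R$-module. The terms Cohen-Macaulay and dimension refer to this module.

\begin{cor}\label{cor:CM}
Let $\kk=\Q$ and $m\ge1$.
\begin{enumerate}
\item If $J(F)=0$, then $Q_m$ is Cohen-Macaulay if and only if it is free.
\item If $F'$ is a homology sphere with $\theta\ne0$, then $Q_m$ is Cohen-Macaulay if and only if $Q_0$ is Cohen-Macaulay of dimension $r$ or $r-1$.
\item If $Q_m$ is isomorphic to some $Q_k(W)$ as a graded $R$-algebra, then $|W|=2$.
\end{enumerate}
\end{cor}

\begin{thm}\label{thm:formal}
Let $\kk=\Q$, and let $F$ be equivariantly formal.
\begin{enumerate}
\item If $F'$ is equivariantly formal, then $X_m$ is formal for all $m\ge1$.
\item Let $F'$ be a homology sphere with $\theta\neq0$. If $X_m$ is formal for some $m\ge0$, then so is $X_{m+1}$.
\item Let $F'$ be as in $(2)$, and let $F$ be finite. Then some $X_m$ is formal if and only if $(F^S)_{h(T/S)}$ is formal for every subtorus $S\subseteq T$ with $\theta|_S\ne0$.
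\end{enumerate}
\end{thm}

\subsection{Proof of main results}

\subsubsection{Freeness property}
Part (1) of Theorem~\ref{thm:main} is Theorem~\ref{thm:join} for the spaces $F,F',\dots,F'$.

\subsubsection{Injectivity property}
We first use the symmetries of the join to show that injectivity forces $F'$ to be a homology sphere.

\begin{lem}\label{lem:sym}
Let $m$ be as in Theorem~\ref{thm:main}$(2)$. If $\pi_m^*$ is injective, then $\beta(F')=1$.
\end{lem}

\begin{proof}
The symmetric group $\mathfrak S_{m+1}$ acts on $F_{m+1}$ by $G$-maps, permuting the copies of $F'$. For $1\le i\le m+1$, let $j_i:F_m\to F_{m+1}$ be the inclusion that omits the $i$-th copy, so that $\pi_m^*=j_{m+1}^*$. For $i\le m$, the maps $j_{i+1}$ and $j_i$ differ only in whether the term $t_ix_i$ of a point $\sum t_lx_l$ goes to the $i$-th or to the $(i+1)$-st copy. Sending $(1-s)t_ix_i$ to the former and $st_ix_i$ to the latter, for $s\in[0,1]$, is a $G$-homotopy between them. Thus $j_i^*=\pi_m^*$ for all $i$. The transposition $\sigma_i=(i,\,i+1)$ satisfies $\sigma_ij_{i+1}=j_i$, so $\pi_m^*\sigma_i^*=\pi_m^*$. By injectivity, $\mathfrak S_{m+1}$ acts trivially on $Q_{m+1}$.

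Let $\bK$ be the field of fractions of $\kk$. The $\kk$-homology of $X_{m+1}$ is of finite type, so $H^*(X_{m+1};\bK)=Q_{m+1}\otimes\bK$. The group $\mathfrak S_{m+1}$ acts on the principal $G$-bundle $EG\times F_{m+1}\to X_{m+1}$, and hence on its spectral sequence
\[
H^*(X_{m+1};\bK)\otimes H^*(G;\bK)\ \Rightarrow\ H^*(F_{m+1};\bK).
\]
Since $G$ is connected, the action on the left-hand side is trivial. So every permutation acts unipotently on $H^*(F_{m+1};\bK)$.

Let $\sigma=(1\,2)$, or $\sigma=(1\,2\,3)$ in characteristic $2$. The order of $\sigma$ is invertible in $\bK$, so $\sigma$ acts trivially on $U(F)\otimes U(F')^{\otimes(m+1)}\otimes\bK$. This action permutes the factors, with signs. If $u,v$ were distinct basis elements of $U(F')$ and $x$ a basis element of $U(F)$, then $\sigma$ would not fix $x\otimes u\otimes v\otimes\cdots\otimes v$.
\end{proof}

Together with the next statement, this proves Theorem~\ref{thm:main}(2).

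\begin{lem}\label{lem:sphere}
Let $F'$ be a homology sphere with Euler class $\theta$, and let $m\ge0$. Then $\pi_m^*$ is injective if and only if $\theta^mJ(F)=0$ and $\theta$ acts injectively on $\Thom(F)$. Its image is then $R+\theta Q_m$.
\end{lem}

\begin{proof}
By \eqref{eq:kunneth}, the cross product with the Thom class of $F'$ identifies all the modules $\Thom(F_m)$ with $\Thom(F)$, up to a shift of degrees. Also, $J(F_m)=\theta^mJ(F)$. If $\pi_m^*$ is injective, then $J(F_m)=J(F_{m+1})=\theta J(F_m)$. Since $\theta$ has positive degree, this forces $J(F_m)=0$.

So assume that $J(F_m)=0$. Then \eqref{eq:LES} gives exact sequences
\[
0\to R\to Q_i\to\Thom(F)\to0,\qquad i=m,\ m+1 .
\]
The map $\pi_m^*$ is the identity on $R$. By \eqref{eq:cross}, it induces multiplication by $\theta$ on $\Thom(F)$. Both assertions follow.
\end{proof}

\subsubsection{Presentation and sharpness}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
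Each condition implies that $F$ is equivariantly formal, so $J(F)=0$ and $\Thom(F)$ is a nonzero free module. The equivalence now follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:sphere}. The presentation and the basis follow from the same lemma by induction.

For arbitrary $F$ and $F'$, formula \eqref{eq:U} shows that $U(F_m)$ vanishes in degrees $\le m$, and hence so does $\Thom(F_m)$. Thus $R\to Q_m$ is bijective in degrees $<m$. In each degree the inverse system $\{Q_m\}$ is therefore eventually constant, which gives sharpness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Now $R$ is a domain, so $J(F)J(F')^m=0$ means that $J(F)=0$ or $J(F')=0$. Part (1) follows from Theorem~\ref{thm:main}(1) and Lemma~\ref{lem:ef}. The equivalence stated in parentheses is the Auslander--Buchsbaum formula.

For (2), note that $\Thom(F)\neq0$, because the classes of lowest degree in $U(F)$ lift. Hence the conditions of Theorem~\ref{thm:main}(2) imply $\theta\neq0$ and $J(F)=0$. When $J(F)=0$, the module $\Thom(F)$ is a shift of $Q_0/R$. Part (3) is Corollary~\ref{cor:all}.
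\end{proof}

\subsubsection{Cohen-Macaulay property}

\begin{proof}[Proof of Corollary~\ref{cor:CM}]
(1) We have $J(F_m)\subseteq J(F)=0$, so $Q_m$ has dimension $r$. The same applies to $Q_0$.

(2) If $J(F)=0$, then by (1) and Theorem~\ref{thm:main} both conditions say that $F$ is equivariantly formal. Let $J(F)\ne0$, so that $Q_0$ is a nonzero torsion module. The space $\Sigma=(F')^{*m}$ is a homology sphere with Euler class $\theta^m$, and $H^*_G(\Sigma)=R/(\theta^m)$. By excision and the Thom isomorphism, $H_G^*(F_m,\Sigma)=H^*_G(F\times C\Sigma,F\times\Sigma)$ is a shift of $Q_0$. Up to this shift, we get an exact sequence
\[
0\to Q_0\to Q_m\to R/(\theta^m)\to0 .
\]
So $Q_m$ has dimension $r-1$, and it is Cohen-Macaulay if and only if $\pd_RQ_m\le1$. Since $\pd_RR/(\theta^m)=1$, this is equivalent to $\pd_RQ_0\le1$. The last condition says that $Q_0$ is Cohen-Macaulay of dimension $r-1$.

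(3) By Theorem~\ref{thm:qi}, $Q_m$ is free of rank $|W|$ and Gorenstein. Hence $H^*(F_m)=Q_m\otimes_R\Q$ is a Gorenstein algebra of dimension $|W|$ over $\Q$. Up to homotopy, $F_m$ is a suspension, so the socle of this algebra is $\widetilde H^*(F_m)\neq0$. Thus $|W|-1=1$.
\end{proof}

\subsubsection{Rational homotopy types}
For the rest of this section, $\kk=\Q$. We use the conventions of Appendix~\ref{sec:app} on commutative differential graded algebras (cdgas). A space $X$ is formal if its Sullivan algebra of forms $A_{PL}(X)$ is formal.

Fix a quasi-isomorphism $R\to A_{PL}(BG)$. Then $A_G(Y)=A_{PL}(Y_{hG})$ is a cdga over $R$. A \emph{model} of $Y$ is a semifree cdga $\cM$ over $R$ with a quasi-isomorphism $\cM\to A_G(Y)$ over $R$. If $Y_{hG}$ is formal, there is a morphism of cdgas
\begin{equation}\label{eq:phi}
\varphi:\cM\to H^*_G(Y)
\end{equation}
inducing the identity on cohomology. It is automatically $R$-linear, because $R$ consists of cocycles (cf.\ \cite{AZ19}).

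Let $Y$ be $\Q$-finite and equivariantly formal, with model $\cM$, and let $Z$ have a model $\cN$. By the Leray--Hirsch theorem, $\cM\otimes_R\cN$ is a model of $Y\times Z$. The functor $A_{PL}$ takes homotopy pushouts to homotopy pullbacks \cite[\S13]{FHT01}. Hence $A_G(Y*Z)$ is quasi-isomorphic over $R$ to the homotopy pullback of $\cM\to\cM\otimes_R\cN\leftarrow\cN$, which is
\begin{equation}\label{eq:P}
\mathcal P=\{\,x\in(\cM\otimes_R\cN)\otimes\Lambda(s,ds)\ |\ x(0)\in\cM,\ x(1)\in\cN\,\}.
\end{equation}

\begin{prop}\label{prop:model}
Let $Y$ and $Z$ be $\Q$-finite, and let $Y$ be equivariantly formal with model $\cM$.
\begin{enumerate}
\item If $Z$ is equivariantly formal, then $(Y*Z)_{hG}$ is formal.
\item If $Z$ is a homology sphere with Euler class $t\neq0$, then $A_G(Y*Z)$ is quasi-isomorphic over $R$ to the subalgebra $R+t\cM$ of $\cM$. If $Y_{hG}$ is formal, so is this subalgebra.
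\item $Y_{hG}$ is formal if and only if $Y_{hT}$ is formal.
\end{enumerate}
\end{prop}

\begin{proof}
Put $H=H^*_G(Y)$ and $H'=H_G^*(Z)$.

(1) The difference map $H\oplus H'\to H\otimes_RH'$ has kernel $R$ and free cokernel $(H/R)\otimes_R(H'/R)$. Choose cocycles $z_i\in\cM\otimes_R\cN$ representing a basis of the cokernel. By the Mayer--Vietoris sequence, the inclusion $R\oplus\bigoplus_iR\,z_i\,ds\subset\mathcal P$ is a quasi-isomorphism. Since $(ds)^2=0$, its source is a subalgebra with zero differential.

(2) Since $H'=R/(t)$, we may take $\cN=R\otimes\Lambda(z)$ with $dz=t$. As a graded $R$-module, $\cM$ is free on a basis containing $1$. Therefore the diagram defining $\mathcal P$ is quasi-isomorphic to
\[
\cM\to\cM/t\cM\leftarrow R/(t).
\]
The first map is onto and the second is injective. So the homotopy pullback is the ordinary one, which is $R+t\cM$.

If $Y_{hG}$ is formal, then \eqref{eq:phi} restricts to a morphism $R+t\cM\to R+tH$. The modules $\cM/R$ and $H/R$ are torsion-free. Hence the induced map of quotients by $R$ is a shift of $\cM/R\to H/R$, which is a quasi-isomorphism. So $R+t\cM\to R+tH$ is a quasi-isomorphism.

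(3) Let $R_T=H^*(BT)$ and take $Z=G/T$. Since $BT$ is formal, there is a quasi-isomorphism $\cN\to R_T$ over $R$. Thus $A_{PL}(Y_{hT})$ is quasi-isomorphic to $\cM\otimes_RR_T$. If $Y_{hG}$ is formal, then $\varphi\otimes1$ shows that $Y_{hT}$ is formal. Conversely, averaging over $W$ gives an $\cM$-linear retraction $\cM\otimes_RR_T\to\cM$. If $Y_{hT}$ is formal, the Euler derivation of $\cM$ is therefore liftable, by Lemma~\ref{lem:lift}. Theorem~\ref{thm:key} with $t=1$ shows that $\cM$ is formal.
\end{proof}

In the situation of Theorem~\ref{thm:formal}, every $F_m$ is equivariantly formal by Theorem~\ref{thm:main}. Parts (1) and (2) of Theorem~\ref{thm:formal} follow by taking $Y=F_m$ and $Z=F'$.

\subsubsection{Fixed point sets}
Let $\Eu$ denote the Euler derivation, $\Eu(x)=|x|\,x$, of a graded algebra. Liftability is defined in Definition~\ref{def:lift}. For a torus $S$ we write $R_S=H^*(BS)$, and for a pair of $T$-spaces we write $A_T(Y,Y')=\ker[A_T(Y)\to A_T(Y')]$.

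\begin{lem}\label{lem:loc}
Let $Y$ be a finite $T$-CW complex with model $\cM$, and let $S\subseteq T$ be a subtorus. There is a product $\varepsilon_S$ of classes in $H^2(BT)$, each nonzero on $S$, that annihilates both $H_T^*(Y,Y^S)$ and $H^*\Der(\cM,A_T(Y,Y^S))$.
\end{lem}

\begin{proof}
Choose a filtration $Y^S=Y_0\subset\cdots\subset Y_l=Y$, where $Y_i$ is obtained from $Y_{i-1}$ by attaching one cell $T/L_i\times D^{n_i}$. Since $S\not\subseteq L_i$, some character of $T$ is trivial on $L_i$ and nontrivial on $S$. Let $\alpha_i\in H^2(BT)$ be its Chern class.

By excision, $A_T(Y_i,Y_{i-1})$ is quasi-isomorphic as an $\cM$-module to
\[
N_i=A_T(T/L_i\times D^{n_i},\ T/L_i\times\partial D^{n_i}).
\]
This is a module over $A_T(T/L_i\times D^{n_i})$, where $\alpha_i=dc_i$ for some $c_i$. Multiplication by $c_i$ is an $\cM$-linear null-homotopy of the action of $\alpha_i$ on $N_i$. So $\alpha_i$ annihilates $H^*(N_i)$ and $H^*\Der(\cM,N_i)$. The functor $\Der(\cM,-)$ is exact and preserves quasi-isomorphisms. By the long exact sequences of the filtration, we can take $\varepsilon_S=\alpha_1\cdots\alpha_l$.
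\end{proof}

\begin{prop}\label{prop:loc}
Let $Y$ be a nonempty, equivariantly formal, finite $T$-CW complex, and let $0\neq\theta\in R_T$ be homogeneous. The following are equivalent.
\begin{enumerate}
\item[$(a)$] $\theta^N\Eu$ is liftable for $A_T(Y)$, for some $N\ge1$.
\item[$(b)$] $\Eu$ is liftable for $A_T(Y)[\theta^{-1}]$.
\item[$(c)$] $(Y^S)_{h(T/S)}$ is formal for every subtorus $S$ with $\theta|_S\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
For a subtorus $S$, choose a splitting $T=S\times K$, so that $K\cong T/S$ and $(Y^S)_{hT}\simeq BS\times(Y^S)_{hK}$. Write $\ft=\mathfrak s\oplus\mathfrak k$ accordingly.

$(a)\Rightarrow(b)$ is Lemma~\ref{lem:lift}(2).

$(b)\Rightarrow(c)$. Let $\theta|_S\ne0$ and put $\varepsilon=\theta\varepsilon_S$, so that $\varepsilon|_S\neq0$. Let $\cN$ be a model of the $K$-space $Y^S$. By Lemma~\ref{lem:loc} and the K\"unneth formula, there are quasi-isomorphisms
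\[
A_T(Y)[\varepsilon^{-1}]\ \simeq\ A_T(Y^S)[\varepsilon^{-1}]\ \simeq\ R_T[\varepsilon^{-1}]\otimes_{R_K}\cN .
\]
By Lemma~\ref{lem:lift}(1) and (2), $\Eu$ is liftable for these algebras.

Choose $v\in\mathfrak s$ with $\varepsilon(v)\neq0$. Substituting $uv+x$ into polynomials on $\ft$, where $x\in\mathfrak k$ and $u$ is a variable of degree $2$, gives a graded $R_K$-algebra map $R_T\to R_K[u]$. The image of $\varepsilon$ has leading coefficient $\varepsilon(v)\in\Q^\times$ as a polynomial in $u$. So the map extends to $R_T[\varepsilon^{-1}]\to R_K(\!(u^{-1})\!)$. The coefficient of $u^0$ is an $R_K$-linear retraction $R_T[\varepsilon^{-1}]\to R_K$ of degree zero. By Lemma~\ref{lem:lift}(3), $\Eu$ is liftable for $\cN$.

For a torus acting on a finite complex, the total Betti number of the fixed set is at most that of the complex, with equality if and only if the action is equivariantly formal \cite[\S3.10]{AP93}. Hence both inequalities in $\dim H^*(Y^T)\le\dim H^*(Y^S)\le\dim H^*(Y)$ are equalities, and the $K$-space $Y^S$ is nonempty and equivariantly formal. Theorem~\ref{thm:key} with $t=1$ now shows that $\cN$ is formal.

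$(c)\Rightarrow(a)$. Choose a surjective model $\cM\to A_T(Y)$. The homogeneous $t\in R_T$ for which $t\Eu$ is liftable are the homogeneous elements of a graded ideal $\mathfrak f$. We claim that $\varepsilon_S^2\in\mathfrak f$ whenever $\theta|_S\neq0$.

Indeed, $(Y^S)_{hT}$ is then formal. So there is a cocycle $D'\in\Der(\cM,A_T(Y^S))$ inducing $\Eu\circ\mathrm{res}=\mathrm{res}\circ\Eu$, where $\mathrm{res}:H_T^*(Y)\to H_T^*(Y^S)$ is the restriction. Consider the exact sequence
\[
H^i\Der(\cM,A_T(Y))\to H^i\Der(\cM,A_T(Y^S))\to H^{i+1}\Der(\cM,A_T(Y,Y^S)).
\]
By Lemma~\ref{lem:loc}, the class of $\varepsilon_SD'$ comes from a cocycle $D\in\Der(\cM,A_T(Y))$. The map $H(D)-\varepsilon_S\Eu$ takes values in $\ker(\mathrm{res})$, which is annihilated by $\varepsilon_S$. Thus $\varepsilon_SD$ induces $\varepsilon_S^2\Eu$, as claimed.

Now let $\mathfrak q\subset R_T$ be a prime ideal not containing $\theta$. The linear forms in $\mathfrak q$ cut out a rational subspace of $\ft$, which corresponds to a subtorus $S$. These forms generate $\ker(R_T\to R_S)$, so this kernel lies in $\mathfrak q$, and $\theta|_S\ne0$. The linear factors of $\varepsilon_S$ are nonzero on $S$, so none of them lies in $\mathfrak q$. Hence $\varepsilon_S^2\in\mathfrak f\setminus\mathfrak q$. We conclude that every prime ideal containing $\mathfrak f$ contains $\theta$, which gives $(a)$.
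\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}$(3)$]
By Proposition~\ref{prop:model}(3), we may assume that $G=T$ and that $F$ is a finite $T$-CW complex. Let $\cM$ be a model of $F$. By Proposition~\ref{prop:model}(2) with $Z=(F')^{*m}$, the algebra $A_T(F_m)$ is quasi-isomorphic to $R+\theta^m\cM$.

If $X_m$ is formal, then by Lemma~\ref{lem:lift} the derivation $\Eu$ is liftable for $(R+\theta^m\cM)[\theta^{-1}]=\cM[\theta^{-1}]$. So condition $(c)$ of Proposition~\ref{prop:loc} holds for $Y=F$. Conversely, if $(c)$ holds, then $\theta^N\Eu$ is liftable for $\cM$ for some $N$. By Theorem~\ref{thm:key}, the algebra $R+\theta^N\cM$ is formal, and hence so is $X_N$.
\end{proof}

\section{Examples}\label{sec:eg}

Coefficients in this section are rational unless indicated otherwise.

\subsection{Flag manifolds}
Let $G$ be nonabelian and $F=G/T$. Then $F$ is equivariantly formal and $X_0=BT$ is formal.

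\begin{eg}
Let $F'=G/H$ for a closed subgroup $H$, with $\beta(F')>0$. This space is equivariantly formal if and only if $\rk H=\rk G$. So, for $m\ge1$, the algebra $Q_m$ is Cohen-Macaulay if and only if $H$ has maximal rank or $G/H$ is a homology sphere. In both cases $X_m$ is formal.

The classical fiber-cofiber construction is the case $H=1$. If $\rk G>1$, then for no $m\ge1$ is $Q_m$ Cohen-Macaulay or $\pi_m^*$ injective. The failure for $Q_1$ was observed in \cite[Example 3.8]{BR23}. However, $\pi_0^*$ is injective, because $X_1$ is the mapping cone of $G/T\to BT$ and this map is onto in cohomology. Thus $m=0$ must be excluded in Theorem~\ref{thm:A}(2).
\end{eg}

\begin{eg}
Let $\theta\in H^{2n}(BG)$ be any nonzero class, $n\geq1$. Let $F'$ be the pullback of $EG$ to the homotopy fiber of $\theta:BG\to K(\Q,2n)$. Then $F'\simeq K(\Q,2n-1)$ is a homology sphere with Euler class $\theta$. Hence the filtration
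\[
Q_m=\Q[\ft]^W+\theta^m\,\Q[\ft]
\]
is realized by a Ganea tower of formal spaces, for every nonconstant homogeneous invariant $\theta$.
\end{eg}

\begin{eg}
Let $G$ be a product of groups $\mathrm U(n)$, $\mathrm{SU}(n)$ and $\mathrm{Sp}(n)$. Then $H^*(BG;\Z)$ is a polynomial ring on even generators, so $G/T$ is equivariantly formal over $\Z$. Let $F'$ be the unit sphere of a complex representation $V\ne0$ with $V^T=0$, and let $\theta$ be the top Chern class of $V$. Corollary~\ref{cor:all} gives
\[
H^*(X_m;\Z)=H^*(BG;\Z)+\theta^mH^*(BT;\Z).
\]
\end{eg}

\subsection{Commuting elements and free loops}
Let $F'$ be any homology sphere with $\theta\ne0$.

\begin{eg}
Let $G$ be nonabelian and $F=E_{\rm com}G_{\mathbf 1}$, so that $X_0\simeq B_{\rm com}G_{\mathbf 1}$. By \cite[\S7]{AG15}, the cohomology of $F$ is finite-dimensional and even, and the map $(G/T\times BT)/W\to B_{\rm com}G_{\mathbf 1}$ is an isomorphism on rational cohomology. The space $G/T\times BT$ is formal and $W$ acts freely on it. Averaging forms over $W$ gives a retraction as in Lemma~\ref{lem:lift}(3). By Theorem~\ref{thm:key} with $t=1$, the space $X_0$ is formal. Hence all the $X_m$ are formal.
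\end{eg}

\begin{eg}
Let $F=G$ with the conjugation action, so that $X_0$ is the free loop space of $BG$. This $F$ has odd cohomology. It is equivariantly formal, since $F^T=T$ has the same total Betti number as $G$. Lifting the exterior generators of $H^*(G)$ shows that $Q_0$ is a free graded commutative algebra, so $X_0$ is formal. Thus the conclusions of Theorem~\ref{thm:BLR} hold, and all the $X_m$ are formal.
\end{eg}

\subsection{Non-formal towers}
We now prove part (3) of Theorem~\ref{thm:B}. Fix a finite $G$-space $F'$ that is a homology sphere with $\theta\neq0$. Note that $|\theta|$ is even. Consider the formal space
\[
Z=\bS^2\vee\bS^2\vee(\bS^2\times\bS^4).
\]
Let $a,b,c\in\pi_2(Z)$ and $\iota\in\pi_4(Z)$ be the classes of the four spheres, in this order. Let $\omega=[a,[a,b]]$ be the iterated Whitehead product, and let $g:\bS^4\to Z$ represent $\iota-\omega$. The top cell of $Z$ is attached along $[c,\iota]$, so the mapping cone of $g$ is
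\[
Z'\ \simeq\ (\bS^2\vee\bS^2\vee\bS^2)\cup_{[c,\omega]}e^6 .
\]
We let $G$ act trivially on $Z$, $Z'$ and $\bS^4$.

\begin{prop}\label{prop:never}
None of the spaces $X_m(Z',F')$ is formal. That is, $\mu(Z',F')=\infty$.
\end{prop}

\begin{proof}
The rational homotopy Lie algebra of $\bS^2\vee\bS^2\vee\bS^2$ is free on three generators of degree $1$. In its enveloping algebra, $\omega=\pm(a^2b-ba^2)$ and $[c,\omega]=\pm(c\omega+\omega c)\neq0$. Hence the rational Hurewicz map of $Z'$ is zero in degree $6$. But $Z'$ has the cohomology ring of $\bS^2\vee\bS^2\vee\bS^2\vee\bS^6$, where that map is nonzero. So $Z'$ is not formal. Now apply Theorem~\ref{thm:formal}(3) with $S=T$.
\end{proof}

For $N\ge1$, let $F^{(N)}$ be the double mapping cylinder of the $G$-maps
\[
Z\xleftarrow{\ g\ }\bS^4\hookrightarrow\Sigma_N=\bS^4*(F')^{*N}.
\]
It is a finite $G$-space. The inclusion is null-homotopic as a map of spaces, so $F^{(N)}\simeq Z'\vee\Sigma_N$ nonequivariantly. Here $\Sigma_N$ is a simply connected homology sphere of dimension $4+N|\theta|$. Thus $F^{(N)}$ is simply connected and has even cohomology. In particular, it is equivariantly formal.

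\begin{prop}\label{prop:large}
The numbers $\mu(F^{(N)},F')$ are finite and tend to infinity with $N$.
\end{prop}

\begin{proof}
If $\theta|_S\ne0$, then $S$ has no fixed point on $F'$. So $(F^{(N)})^S$ is homotopy equivalent to $Z$, and $T$ acts trivially on it. Since $Z\times B(T/S)$ is formal, finiteness follows from Theorem~\ref{thm:formal}(3).

Suppose that, for some fixed $m$, the space $X_m(F^{(N)},F')$ is formal for infinitely many $N$. Collapsing $\Sigma_N$ to a point gives a $G$-map $F^{(N)}\to Z'$. The induced map $X_m(F^{(N)},F')\to X_m(Z',F')$ is an isomorphism on cohomology in degrees $\le N$. Both spaces are simply connected and of finite rational type. So their minimal Sullivan models agree in degrees $<N$.

Let $\Lambda V$ be the minimal model of $X_m(Z',F')$. Let $\mathcal D_n$ be the set of derivations of $\Lambda V^{\le n}$ of degree zero that commute with $d$ and induce $\Eu$ on cohomology in degrees $\le n$. This set is nonempty, by Lemma~\ref{lem:lift}(1) applied to the minimal model of a formal $X_m(F^{(N)},F')$ with $N>n$. So the $\mathcal D_n$ form an inverse system of nonempty finite-dimensional affine spaces under restriction. Such a system satisfies the Mittag-Leffler condition, and its limit is nonempty. Hence $\Eu$ is liftable for $\Lambda V$. By Theorem~\ref{thm:key} with $t=1$, the space $X_m(Z',F')$ is formal, which contradicts Proposition~\ref{prop:never}.
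\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:formal} gives everything except (3). Proposition~\ref{prop:never} gives the value $\infty$, and Proposition~\ref{prop:large} gives arbitrarily large finite values. Replacing $F$ by $F*F'$ shifts the tower by one step, so it lowers a finite positive $\mu$ by one. The new space is again finite and simply connected, with even cohomology. Thus every value occurs.
\end{proof}

\section{Generalizations}\label{sec:gen}

\subsection{Other base spaces}
The proofs of Theorems~\ref{thm:join} and~\ref{thm:main} and of Corollary~\ref{cor:all} use only two properties of the group: $G$ is path connected, and each $H_i(BG;\kk)$ is finitely generated. These results therefore hold for joins of fibrations with $\kk$-finite fibers over any simply connected base of finite $\kk$-type. This includes classifying spaces of connected $p$-compact groups, with $\kk=\mathbb F_p$.

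\subsection{Equivariant \texorpdfstring{$K$}{K}-theory}
The proof of Lemma~\ref{lem:sphere} needs only a Thom isomorphism. By \cite{At68}, this is available in $K_G$ for complex representations, and for real representations $G\to\mathrm{SO}(8n)$ that lift to $\mathrm{Spin}(8n)$.

\begin{prop}
Let $G$ be any compact connected Lie group. Let $V\neq0$ be a representation of one of these two kinds with $V^T=0$, and let $\Theta\in R(G)$ be its Euler class in $K$-theory. If $F=G/T$ and $F'$ is the unit sphere of $V$, then
\[
K^0_G(F_m)=R(G)+\Theta^mR(T),\qquad K_G^1(F_m)=0 .
\]
\end{prop}

\begin{proof}
We have $K_G^*(G/T)=R(T)$ and $R(G)=R(T)^W$. So $R(G)\to K_G^*(F_m)$ is injective for every $m$. As in Lemma~\ref{lem:sphere}, the Thom isomorphism identifies its cokernel with $R(T)/R(G)$, and restriction to $F_0$ becomes multiplication by $\Theta^m$ on this quotient.

It remains to see that this multiplication is injective. In the domain $R(T)$, the class $\Theta$ is a unit times a product of factors $1-\chi$ with $\chi$ a nontrivial character. So $\Theta\neq0$, and $\Theta f\in R(T)^W$ implies $f\in R(T)^W$.
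\end{proof}

No condition on $\pi_1(G)$ is needed. The real spin representation of $\mathrm{Spin}(9)$ gives the case $F'=\mathrm{Spin}(9)/\mathrm{Spin}(7)=\bS^{15}$, whose $K$-theory was not computed in \cite[\S4.1]{BLR26}.

\appendix
\section{Abstract formality criterion}\label{sec:app}

\subsection{Liftable derivations}
Our cdgas are unital, $\Z$-graded and defined over $\Q$. A cdga is \emph{semifree over $A$} if it has the form $A\otimes\Lambda V$, where $V$ is the union of graded subspaces $0=V_0\subseteq V_1\subseteq\cdots$ with $dV_n\subseteq A\otimes\Lambda V_{n-1}$. For $A=\Q$ we say simply \emph{semifree}.

We use the following standard facts (see \cite{Hi97}, and \cite[\S\S6, 14]{FHT01}). Every morphism factors as a semifree extension followed by a surjective quasi-isomorphism. Maps out of a semifree cdga lift through surjective quasi-isomorphisms. A semifree cdga over $A$ is a semifree $A$-module.

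A cdga is \emph{formal} if it is joined to its cohomology by quasi-isomorphisms. For the forms on a connected space this is the usual notion, since Sullivan algebras are semifree. For a space with finitely many components, it means that each component is formal, as one sees by inverting idempotent classes.

For a semifree $\cM$ and a dg $\cM$-module $N$, let $\Der(\cM,N)=\Hom_{\cM}(\Omega^1_{\cM},N)$ be the complex of $\Q$-linear derivations. Since $\Omega^1_{\cM}$ is a semifree module, this functor of $N$ is exact and preserves quasi-isomorphisms. A cocycle $D$ induces a map $H(D):H(\cM)\to H(N)$, which depends only on the class of $D$. Recall that $\Eu(x)=|x|\,x$.

\begin{defn}\label{def:lift}
A derivation $\eta$ of $H(A)$ of even degree is \emph{liftable} for $A$ if, for every morphism $\rho:\cM\to A$ with $\cM$ semifree, there is a cocycle $D\in\Der(\cM,A)$ with $H(D)=\eta\circ H(\rho)$.
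\end{defn}

It suffices to check this for one surjective quasi-isomorphism $\rho$, since all other morphisms factor through it. Liftable derivations are closed under sums and under multiplication by even classes of $H(A)$. A derivation of $A$ that commutes with $d$ induces a liftable derivation.

\begin{lem}\label{lem:lift}
\leavevmode
\begin{enumerate}
\item Liftability is invariant under quasi-isomorphisms. In particular, $\Eu$ is liftable for every formal cdga.
\item Let $\varepsilon\in A$ be a cocycle of even degree. If $\varepsilon^N\Eu$ is liftable for $A$ for some $N\ge0$, then $\Eu$ is liftable for $A[\varepsilon^{-1}]$.
\item Let $f:A\to A'$ be a morphism with a retraction $\lambda:A'\to A$ of dg $A$-modules. If $\Eu$ is liftable for $A'$, it is liftable for $A$.
\end{enumerate}
\end{lem}

Part (3) is the counterpart for derivations of a theorem of Milivojevi\'c, Stelzig and Zoller \cite{MSZ23}, which says that formality descends along such morphisms.

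\begin{proof}
Let $\rho:\cM\to A$ be a surjective quasi-isomorphism with $\cM$ semifree.

(1) Let $f:A\to A'$ be a surjective quasi-isomorphism. Then so is $f\rho$, and $\Der(\cM,A)\to\Der(\cM,A')$ is a quasi-isomorphism. This settles the surjective case. For a general quasi-isomorphism $f$, the mapping path algebra of $f$ maps to both $A$ and $A'$ by surjective quasi-isomorphisms.

(2) By (1), we may assume that $A=\cM$. Then $\varepsilon^N\Eu$ is induced by a derivation $D$ of $\cM$ that commutes with $d$. The derivation $\varepsilon^{-N}D$ of $\cM[\varepsilon^{-1}]$ induces $\Eu$.

(3) Choose a cocycle $D\in\Der(\cM,A')$ inducing $\Eu\circ H(f\rho)=H(f)\circ\Eu\circ H(\rho)$. Then $\lambda D\in\Der(\cM,A)$ is a cocycle inducing $\Eu\circ H(\rho)$.
\end{proof}

\subsection{Clearing denominators}

\begin{thm}\label{thm:key}
Let $R$ be a polynomial algebra over $\Q$ on generators of positive even degree, with zero differential. Let $\cM$ be a semifree cdga over $R$ such that $H=H(\cM)$ has an $R$-basis containing $1$. Let $t\in R$ be homogeneous and nonzero. If $t\Eu$ is liftable for $\cM$, then the cdga $R+t\cM$ is formal.
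\end{thm}

We use two known results. The first is that a cdga over $\Q$ is formal as soon as it is formal as an $A_\infty$-algebra; see \cite[Theorem 1.3]{Sa17} and \cite{CPRW24}, and \cite[Remark 2.1]{MSZ23} for the role of units. The second is homotopy transfer \cite{GLS91,HK91}, which we recall in Step 2.

\begin{proof}
\emph{Step 1: normalizing the derivation.} Write $\cM=R\otimes\Lambda V$. Since $\cM$ is semifree over $\Q$, there is a derivation $D$ of $\cM$ that commutes with $d$ and induces $t\Eu$. For each polynomial generator $x$ of $R$, write $Dx-t\Eu(x)=dc_x$. Let $D'$ be the derivation with $D'x=c_x$ and $D'V=0$. Replacing $D$ by $D-[d,D']$, we may assume that $D=t\Eu$ on $R$. In particular, $D(R)\subseteq R$.

\smallskip
\emph{Step 2: transfer to cohomology.} Cocycles representing a basis of $H$ define an $R$-linear quasi-isomorphism $i:H\to\cM$ with $i(1)=1$. Both modules are semifree, so $i$ is a homotopy equivalence over $R$. Hence there are an $R$-linear chain map $p:\cM\to H$ and an $R$-linear homotopy $h$ such that
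\[
pi=1,\quad 1-ip=dh+hd,\quad hi=0,\quad ph=0,\quad h^2=0 .
\]
For a graded vector space $N$, let $BN=\bigoplus_{n\ge1}(sN)^{\otimes n}$ be the tensor coalgebra over $\Q$, where $|sx|=|x|-1$. Let $\mathbf i$ and $\mathbf p$ be the coalgebra maps induced by $i$ and $p$. Put $\mathbf h=\sum1^{\otimes k}\otimes h\otimes(ip)^{\otimes l}$, and let $\partial$ be the part of the bar differential on $B\cM$ given by the product. Signs follow the Koszul rule. Define
\[
I=\sum_{k\ge0}(-\mathbf h\partial)^k\,\mathbf i,\qquad P=\sum_{k\ge0}\mathbf p\,(-\partial\mathbf h)^k,\qquad b=\mathbf p\,\partial I .
\]
The transfer theorem says that $b$ is a coderivation of $BH$ with $b^2=0$, and that $I$ and $P$ are morphisms of dg coalgebras between $(BH,b)$ and the bar construction of $\cM$, with $PI=1$. A subscript $n$ will denote the component from words of length $n$ to words of length one. The components $b_n$, $I_n$ and $P_n$ are built from $i,p,h$ and the product, so they are $R$-multilinear. Also $b_1=0$, and $b_2$ is given by the product of $H$.

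Let $\widehat D$ be the coderivation of $B\cM$ induced by $D$. It commutes with the bar differential. Since $PI=1$, the operator
\[
\Xi=P\widehat DI
\]
is a coderivation of $BH$. It commutes with $b$, and $\Xi_1=pDi=t\Eu$.

\smallskip
\emph{Step 3: the higher components of $\Xi$.} Let $n\ge2$. We claim that $\Xi_n$ is $R$-multilinear. It is the sum of the terms
\[
P_k\circ(I_{n_1}\otimes\cdots\otimes DI_{n_j}\otimes\cdots\otimes I_{n_k}),\qquad n_1+\cdots+n_k=n,\quad 1\le j\le k .
\]
If one argument is multiplied by $x\in R$, then, since $D(x)\in R$, the Leibniz rule turns this sum into $x\,\Xi_n+D(x)\,(PI)_n$. The claim follows because $(PI)_n=0$.

Next, we claim that $\Xi_n$ vanishes if all its arguments but at most one are equal to $1$. For $a$ in $\cM$ or $H$, let $\cW(a)$ be the span of the words $[1|\cdots|1|a|1|\cdots|1]$. Since $h(1)=0$ and $D(1)=0$, we have, for $a\in\cM$,
\[
\partial\,\cW(a)\subseteq\cW(a),\quad \mathbf h\,\cW(a)\subseteq\cW(ha),\quad\widehat D\,\cW(a)\subseteq\cW(Da),\quad \mathbf p\,\cW(a)\subseteq\cW(pa).
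\]
From $hi=0$ we get $I=\mathbf i$ on $\cW(y)$ for $y\in H$. From $h^2=0$ and $ph=0$ we get $P=\mathbf p$ on $\cW(a)$. So $\Xi=\mathbf p\widehat D\mathbf i$ on $\cW(y)$. This operator preserves the length of words, which proves the claim.

Put $H_t=R+tH$. It is spanned over $R$ by $1$ and the elements $ty$ with $y\in H$. The two claims give
\begin{equation}\label{eq:div}
\Xi_n(H_t,\dots,H_t)\subseteq t^2H\subseteq tH_t\qquad(n\ge2).
\end{equation}

\smallskip
\emph{Step 4: division by $t$.} The maps $i,p,h$ restrict to a contraction of $R+t\cM$ onto $H_t$. Hence $b$ restricts to $BH_t$, and $(H_t,b)$ is an $A_\infty$-algebra quasi-isomorphic to $R+t\cM$. Since $H$ is torsion-free, \eqref{eq:div} allows us to define a coderivation $\xi$ of $BH_t$, of degree zero, by $\xi_n=t^{-1}\Xi_n$. Thus $\xi_1=\Eu$. The $b_k$ are $R$-multilinear, so $t\,[b,\xi]_n=[b,\Xi]_n=0$ for all $n$. Therefore $[b,\xi]=0$.

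\smallskip
\emph{Step 5: removing the higher products.} This is the usual argument (cf.\ \cite{Ka07,Lun10,Ma15}). Let $\Gamma$ and $L$ be the coderivations of $BH_t$ that multiply a word by its degree and by its length, respectively. Identify each component $\xi_n$ with the coderivation it generates. Then $\xi_1=\Gamma+L$ and $[\Gamma,b]=b$. So the coderivation
\[
L'=\xi-\Gamma=L+\xi_2+\xi_3+\cdots\qquad\text{satisfies}\qquad[L',b]=-b .
\]
If a coderivation $\zeta$ has only an $n$-th component, then $[L,\zeta]=(1-n)\zeta$. Hence, if $\zeta$ is the first nonzero term of $L'-L$ and is its $n$-th component, conjugation by $\exp(\zeta/(1-n))$ removes this term and changes only the later ones. Doing this for $n=2,3,\dots$ affects words of a given length only finitely often. We obtain a coalgebra automorphism $\Phi$ of $BH_t$ with $\Phi_1=1$ and $\Phi L'\Phi^{-1}=L$.

The differential $b'=\Phi b\Phi^{-1}$ satisfies $[L,b']=-b'$. This means that $(2-n)\,b'_n=0$ for all $n$, so $b'=b_2$. Thus $R+t\cM$ is formal as an $A_\infty$-algebra, and therefore as a cdga.
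\end{proof}

\end{document}
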